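# Universality of wave fields in nonlocal media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hydrodynamic models of structured media, closed by a dynamical equation of state with up to three temporal derivatives, are known from numerical work to have periodic, quasiperiodic and chaotic wave solutions. We allow derivatives of any order and prove that the wave dynamics of the resulting hierarchy is universal. Take any model whose wave system has a hyperbolic fixed point, and any smooth flow on a closed manifold. An arbitrarily small change of the relaxation coefficients, which raises the order, creates a normally hyperbolic invariant manifold of waves whose envelopes follow the given flow to any prescribed accuracy. If the fixed point is stable, this manifold is a hidden attractor. In particular, temporal nonlocality alone produces any number of hidden limit cycles, hidden tori of every dimension, and hidden attractors with any number of positive Lyapunov exponents.

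> Refining the dynamical equation of state (DES) of a structured medium has repeatedly revealed new kinds of waves. We show that this process cannot end in a finite list. Small terms with high derivatives can support several weakly damped carrier waves, which exchange energy through their combination harmonics. By tuning the linear response at these harmonics, we make the intensities of the carriers obey an arbitrary dynamical system. The elastic constants, the spatial nonlocality and the wave velocity stay fixed. All arguments are analytical.

## I. Introduction

A medium with internal structure responds to loading with a delay and over a finite distance. Far from equilibrium, these effects give rise to ordered and chaotic wave patterns. Danylenko and Skurativskyi [1] studied such patterns in a chain of nested models. We write this chain in a form that makes sense at every order:

$$
\dot\rho+\rho u_x=0,\qquad \rho\dot u+p_x=\gamma\rho, \tag{1}
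$$

$$
L\Big(\frac{d}{dt}\Big)p+\chi\rho^2\Big[L\Big(\frac{d}{dt}\Big)-1\Big]\frac1\rho
=\kappa\rho+\sigma\Big\{p_{xx}+\frac{p_x\rho_x}{\rho}-\chi\Big(\rho_{xx}-\frac{\rho_x^2}{\rho}\Big)\Big\}. \tag{2}
$$

The dot and $d/dt$ denote the material derivative, $\chi,\kappa>0$, and $\sigma\ge0$. The *relaxation polynomial*

$$
L(\lambda)=1+\tau_1\lambda+\dots+\tau_N\lambda^N
$$

is real. The models of Secs. II–V of Ref. 1 correspond to

$$
L=1+\tau\lambda,\qquad L=1+\tau\lambda+h\lambda^2,\qquad L=1+\tau\lambda+h\lambda^2-\frac{h^2}{\tau}\lambda^3,
$$

with the additional constant of Sec. IV there set equal to $\chi$, as in the computations of that paper. We call a polynomial *Hurwitz* if all its roots have negative real parts. If $L$ is Hurwitz, a homogeneous sample held at constant density relaxes to its equilibrium pressure.

The classification in Ref. 1 builds on Refs. 2 and 3 and rests on Hopf bifurcation analysis and numerical integration. It lists periodic, multiperiodic and chaotic waves for the relaxing models. Quasiperiodic and solitary waves are added for the spatially nonlocal ones, and several hidden attractors are reported. Rigorous existence results for periodic and solitary waves are available for related models with a Hamiltonian wave system [4,5].

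We prove that the hierarchy (1), (2) reproduces *every* smooth flow on a closed manifold, to any accuracy, as the dynamics of wave envelopes. This happens arbitrarily close to each of the models above, provided that its fixed point is hyperbolic.

The idea of realizing prescribed vector fields on invariant manifolds comes from work on parabolic and delay equations [6–8]. The closest result known to us is due to Choi and LeBlanc [9]. They realize arbitrary jets of the amplitude equations at a multiple Hopf bifurcation of a scalar delay equation by choosing its nonlinearity. In our problem the nonlinear functions are prescribed and only $L$ can be chosen. We overcome this by combining averaging [10] with the Manley–Rowe relations [11]. The notion of a hidden attractor, and the use of weakly perturbed harmonic oscillations to find one, are taken from Leonov and Kuznetsov [12].

In Sec. II we derive the wave system and state the theorem. The relaxation polynomials are constructed in Sec. III, and the wave system is reduced to amplitude equations in Sec. IV. The proof is completed in Sec. V. Particular wave regimes are described in Sec. VI, and media with physical nonlinearity in Sec. VII.

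## II. Wave solutions of the models with DES of arbitrary order

We use the ansatz of Ref. 1,

$$
u=U(\omega)+D,\quad \rho=\rho_0e^{\xi t+S(\omega)},\quad p=\rho Z(\omega),\quad \omega=x-Dt,\qquad \xi\neq0. \tag{3}
$$

Put $P=Z/U$ and $\partial=d/ds=U\,d/d\omega$. The variable $s$ is the time along a particle path. Stability always refers to increasing $s$, as in the linearizations of Ref. 1.

The continuity equation gives $\partial S=-\xi-\partial U/U$. Hence $\rho U$ is constant along particle paths, and it can be taken outside the material derivatives of $p=(\rho U)P$ and $1/\rho=U/(\rho U)$. The other two equations become the *wave system*

$$
\begin{aligned}
&\partial(U+P)=\gamma+\xi P,\\
&U^2L(\partial)P+\chi[L(\partial)-1]U=\kappa U+\sigma\big[-(\chi-U^2)\,\partial^2U^{-1}+\psi(U)\,\partial U-2\xi\gamma\big],
\end{aligned} \tag{4}
$$

where $\psi(U)=2\xi-2\gamma/U-\chi\xi/U^2$.

For every $L$ this system has the fixed point

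$$
U_0=-D,\qquad Z_0=\frac{\kappa}{1-2\sigma\xi^2/D^2},\qquad \gamma=\frac{\xi Z_0}{D}. \tag{5}
$$

We assume $D^2>2\sigma\xi^2$, so that $Z_0>0$, and $D^2\ne\chi$. The values of $U$ at fixed points solve a quadratic equation whose roots have product $-2\sigma\xi^2\le0$. Thus (5) is the only fixed point on its side of the singular plane $U=0$.

Set $\ell=0$ if $\sigma=0$ and $\ell=2$ if $\sigma>0$. Linearization of (4) gives the characteristic polynomial

$$
\Delta_L(\lambda)=(\lambda-\lambda_*)L(\lambda)-T(\lambda),\qquad \deg T\le \ell+1, \tag{6}
$$

where $\lambda_*$ and $T$ do not depend on $L$:

$$
\lambda_*=\frac{\chi\xi}{\chi-D^2},\qquad
T=\frac{\lambda-\xi}{\chi-D^2}\Big[\chi+\kappa-2Z_0+\sigma\psi(U_0)\lambda+\sigma\Big(\frac{\chi}{D^2}-1\Big)\lambda^2\Big].
$$

The fixed point is *hyperbolic* if $\Delta_L$ is nonconstant and has no roots on the imaginary axis. It is *stable* if, in addition, $\Delta_L$ is Hurwitz. For example, if $\sigma=0$ and $L=1+\tau\lambda$, then

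$$
(\chi-D^2)\Delta_L=\tau(\chi-D^2)\lambda^2+(\kappa-D^2-\chi\xi\tau)\lambda-\kappa\xi,
$$

so the fixed point is stable when

$$
\tau>0,\qquad \xi<0,\qquad D^2<\kappa<\chi. \tag{7}
$$

We next separate $L$ from the nonlinear terms. Let $N>\ell$ and $X=L(\partial)(U+P)$. System (4) gives

$$
L(\partial)U=\Phi(U,X)+\frac{\sigma\psi(U)}{\chi-U^2}\,\partial U-\sigma\partial^2U^{-1},\qquad
\partial X=\gamma+\xi\big(X-L(\partial)U\big),
$$

$$
\Phi(U,X)=\frac{(\kappa+\chi)U-U^2X-2\sigma\xi\gamma}{\chi-U^2}.
$$

Substitute $X=K+\sigma\Psi(U)+\sigma\xi\,\partial U^{-1}$, where $\Psi'=-2\xi(\xi-\gamma/U)/(\chi-U^2)$. All derivatives of $U$ cancel in the second equation. Writing $w=U$, we obtain

$$
L(\partial)w=\sum_{j=0}^{\ell}\partial^jf_j(w,K),\qquad \partial K=G(w,K), \tag{8}
$$

with

$$
f_0=\Phi(U,K+\sigma\Psi),\quad \frac{df_1}{dU}=\frac{\sigma(\psi+\xi)}{\chi-U^2},\quad f_2=-\frac\sigma U,\quad G=\gamma+\xi(K+\sigma\Psi-f_0).
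$$

By the first equation of (4), $X$ equals $L(\xi)P$ plus an affine function of $U,\dots,\partial^{N-1}U$. Systems (4) and (8) are therefore equivalent whenever $L(\xi)\ne0$.

The functions $f_j$ and $G$ are independent of $L$ and analytic near the fixed point $(w_0,K_0)$. Moreover, there is $j_0\ge2$ such that

$$
\frac{\partial^jf_\ell}{\partial w^j}(w_0,K_0)\ne0\qquad\text{for all } j\ge j_0. \tag{9}
$$

For $\ell=2$ this is evident. For $\ell=0$ we have $f_0=K+[(\kappa+\chi)U-\chi K]/(\chi-U^2)$. At least one of the poles $\pm\sqrt\chi$ has a nonzero residue, and the two poles lie at different distances from $U_0$. The nearest pole with nonzero residue dominates the high Taylor coefficients, which proves (9).

We can now state the result. Recall that every closed manifold embeds in $(0,\infty)^d$ for some $d$.

**Theorem.** *Let the fixed point (5) be hyperbolic for the relaxation polynomial $L_0$. Let $M\subset(0,\infty)^d$ be a smooth compact submanifold without boundary, possibly disconnected, and let $F$ be a smooth vector field on $M$. Fix an integer $r\ge2$ and an accuracy $\eta>0$.*

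*There is a continuous family of relaxation polynomials $L_\varepsilon$, all of one degree, with the following properties for all sufficiently small $\varepsilon>0$.*

1. *All coefficients of $L_\varepsilon-L_0$ are smaller than $\eta$ in modulus. If $L_0$ is Hurwitz and $\deg L_0>\ell$, then $L_\varepsilon$ is Hurwitz.*

2. *System (4) with $L=L_\varepsilon$ has a normally hyperbolic invariant manifold $\mathcal M_\varepsilon\cong M\times\mathbb T^d$, depending continuously on $\varepsilon$. In coordinates $(y,\theta)\in M\times\mathbb T^d$, the flow on it is*
$$
\partial y=\mu_\varepsilon\big[\tilde F(y)+o(1)\big],\qquad
\partial\theta=\frac\Omega\varepsilon+\mu_\varepsilon\big[\Theta(y)+o(1)\big],\qquad \|\tilde F-F\|_{C^r}<\eta. \tag{10}
$$
*Here $\mu_\varepsilon>0$, and $\tilde F$, $\Theta$, $\Omega$ do not depend on $\varepsilon$. The components of $\Omega$ are rationally independent. The remainders tend to zero in $C^r(M\times\mathbb T^d)$ as $\varepsilon\to0$.*

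3. *For some $\delta\in(0,\eta)$ independent of $\varepsilon$, the wave profile on $\mathcal M_\varepsilon$ satisfies*
$$
\Big|U-U_0-2\sqrt\delta\sum_{j=1}^d\sqrt{y_j}\cos\theta_j\Big|<\eta\sqrt\delta. \tag{11}
$$
*Every trajectory on $\mathcal M_\varepsilon$ gives a smooth solution of (1), (2), defined for all $x$ and $t$, with positive density and pressure.*

4. *If the fixed point is stable for $L_0$, then for $L_\varepsilon$ both the fixed point and $\mathcal M_\varepsilon$ are exponentially attracting.*

Thus the coordinates $y_j$ of the prescribed system are the normalized intensities of $d$ carrier waves.

## III. Models with weakly damped high-frequency modes

We first raise the order of $L_0$. Let $\Delta_{L_0}$ have degree $n$ and leading coefficient $c$. By (6), adding $t\lambda^n$ to $L_0$ adds $t\lambda^n(\lambda-\lambda_*)$ to $\Delta_{L_0}$. For small $t$ of the same sign as $c$, this moves the old roots slightly and creates one new root, asymptotic to $-c/t<0$.

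If $L_0$ is Hurwitz and $\deg L_0>\ell$, then $n=\deg L_0+1$ and $c>0$. The same argument then shows that $L_0+t\lambda^n$ is Hurwitz.

After repeating this step and making a small generic perturbation, we obtain a relaxation polynomial $L_1$ with these properties:

- its coefficients are within $\eta/2$ of those of $L_0$;
- its degree is $N_1\ge\ell+2$, its roots are simple, and $L_1(\xi)\ne0$;
- the fixed point is hyperbolic, and it is stable if it was stable for $L_0$;
- $L_1$ is Hurwitz in the case specified in part 1 of the theorem.

For any $L$ with simple roots and degree $N>\ell$, system (8) has the modal form

$$
w=w_0+\sum_{L(\lambda)=0}w_\lambda,\qquad
\partial w_\lambda=\lambda w_\lambda+\sum_{j=0}^\ell\frac{\lambda^j}{L'(\lambda)}\big[f_j(w,K)-f_j(w_0,K_0)\big],\qquad \partial K=G, \tag{12}
$$

where $w_{\bar\lambda}=\overline{w_\lambda}$. Indeed, (12) implies (8) by Lagrange's identity

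$$
\sum_{L(\lambda)=0}\frac{\lambda^jL(\partial)}{L'(\lambda)(\partial-\lambda)}=\partial^j,\qquad j<N.
$$

For $j<N$, the derivative $\partial^jw$ equals the moment $\sum\lambda^jw_\lambda$ plus a function of $K$ and the lower moments. The Vandermonde matrix is invertible, so the change of phase variables is a diffeomorphism.

We shall add modes to (12) and prescribe their coupling coefficients. Fix a Diophantine vector $\Omega\in(0,\infty)^d$ and a finite set $\mathcal F\subset\mathbb Z^d$ with $\mathcal F\cap(-\mathcal F)=\emptyset$. Put $\Omega_\nu=\nu\cdot\Omega$. The numbers $\pm\Omega_\nu$, $\nu\in\mathcal F$, are distinct and nonzero.

**Lemma 1.** *There is a real Hurwitz polynomial $Q$ with simple roots and $Q(0)=1$ that takes arbitrarily prescribed nonzero values at the points $i\Omega_\nu$, $\nu\in\mathcal F$.*

*Proof.* Let $\Pi(\lambda,a)=(\lambda+a)(\lambda+2a)(\lambda+3a)$ and $Q=\tilde Q/\tilde Q(0)$, where

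$$
\tilde Q(\lambda)=\Pi(\lambda,t)\prod_{\nu\in\mathcal F}\Pi(\lambda-i\Omega_\nu,t\alpha_\nu)\,\Pi(\lambda+i\Omega_\nu,t\bar\alpha_\nu).
$$

The values $\tilde Q(0)$ and $\tilde Q(i\Omega_\nu)$ contain the factors $6t^3$ and $6t^3\alpha_\nu^3$, respectively. Their other factors do not vanish at $t=0$. Hence $Q(i\Omega_\nu)=\alpha_\nu^3E_\nu(t,\alpha)$, where $E_\nu$ is smooth up to $t=0$ and $E_\nu(0,\alpha)$ is a nonzero constant.

At $t=0$ the interpolation conditions are solved by principal cube roots, so $\alpha_\nu\ne0$ and $|\arg\alpha_\nu|\le\pi/3$. This solution is nondegenerate, and the implicit function theorem continues it to small $t>0$. For such $t$ the roots of $Q$ are simple and lie in the left half-plane. ∎

Given numbers $a_\nu>0$ and $c_\nu\in\mathbb C\setminus\{0\}$, put

$$
\mu=\varepsilon^{N_1-\ell-1}\le\varepsilon,\qquad \lambda_\nu=\frac{i\Omega_\nu}{\varepsilon}-\mu a_\nu,
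$$

$$
L_\varepsilon(\lambda)=L_1(\lambda)\,Q(\varepsilon\lambda)\prod_{\nu\in\mathcal F}\Big(1-\frac\lambda{\lambda_\nu}\Big)\Big(1-\frac\lambda{\bar\lambda_\nu}\Big). \tag{13}
$$

Differentiation gives

$$
\frac{\lambda_\nu^\ell}{L_\varepsilon'(\lambda_\nu)}=\mu\Big[\frac{A_\nu}{Q(i\Omega_\nu)}+O(\varepsilon)\Big],
$$

where $A_\nu\ne0$ depends only on $L_1$, $\ell$ and the frequencies. By Lemma 1 we choose $Q$ so that $A_\nu/Q(i\Omega_\nu)=c_\nu$. The other coefficients $\lambda^j/L'_\varepsilon(\lambda)$ in (12) are:

- $O(\varepsilon\mu)$ at $\lambda=\lambda_\nu$, for $j<\ell$;
- $O(\mu)$ at the roots of $Q(\varepsilon\lambda)$;
- $\lambda^j/L_1'(\lambda)+O(\varepsilon)$ at the roots of $L_1$.

The polynomial $L_\varepsilon$ has degree $N_1+8|\mathcal F|+3$, and its coefficients tend to those of $L_1$. For small $\varepsilon$ its roots are simple and $L_\varepsilon(\xi)\ne0$. All the added roots lie in the left half-plane. This proves part 1 of the theorem for every choice of $\mathcal F$, $a_\nu$ and $c_\nu$.

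## IV. Reduction to amplitude equations

We divide the variables of (12) into three groups:

- $b$ consists of $K-K_0$ and the modes belonging to the roots of $L_1$;
- $\sqrt\varepsilon\,Y$ consists of the modes belonging to the roots of $Q(\varepsilon\lambda)$;
- $z=(z_\nu)\in\mathbb C^{\mathcal F}$ consists of the modes belonging to the roots $\lambda_\nu$.

Let $B(b,a)$ be the right-hand side of (12) for $L=L_1$, with a real number $a$ added to $w$. Let $f(b,a)$ be the corresponding value of $f_\ell(w,K)-f_\ell(w_0,K_0)$. With $\Sigma(z)=2\operatorname{Re}\sum z_\nu$, the estimates of Sec. III give

$$
\begin{aligned}
\partial b&=B(b,\Sigma(z))+O(\sqrt\varepsilon),\\
\partial Y&=\varepsilon^{-1}A_QY+O(\sqrt\varepsilon),\\
\partial z_\nu&=i\varepsilon^{-1}\Omega_\nu z_\nu+\mu\big[-a_\nu z_\nu+c_\nu f(b,\Sigma(z))+O(\sqrt\varepsilon)\big].
\end{aligned} \tag{14}
$$

Here $A_Q$ is the diagonal matrix of the roots of $Q$. The estimates hold with any fixed number of derivatives, for $(b,z)$ near zero and $Y$ bounded.

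The torus $\mathbb T^d$ acts isometrically by $(T_\theta z)_\nu=e^{i\nu\cdot\theta}z_\nu$. We write $(\mathcal Rz)_\nu=i\Omega_\nu z_\nu$. Let $\bar B(b,z)$ be the mean of $B(b,\Sigma(T_\theta z))$ over $\theta$.

The matrix $H=D_b\bar B(0,0)$ is the linearization of the model $L_1$, so it is hyperbolic. The equation $\bar B=0$ therefore has a unique small solution $b=b_0(z)$. This solution is real analytic and $T_\theta$-invariant, and $b_0(z)=O(|z|^2)$.

Define $\hat f_\nu$ by

$$
f\big(b_0(z),\Sigma(T_\theta z)\big)=\sum_{\nu\in\mathbb Z^d}\hat f_\nu(z)e^{i\nu\cdot\theta}. \tag{15}
$$

Then $\hat f_\nu(T_\theta z)=e^{i\nu\cdot\theta}\hat f_\nu(z)$. The *amplitude equations* are

$$
z_\nu'=\mathcal Z_\nu(z):=-a_\nu z_\nu+c_\nu\hat f_\nu(z),\qquad \nu\in\mathcal F, \tag{16}
$$

where the prime denotes differentiation with respect to $\mu s$. Their flow commutes with $T_\theta$.

Call a closed invariant $C^k$ manifold *$k$-attracting* if the linearized flow has the following bounds for some $\Gamma>k\Lambda\ge0$. On the normal bundle its norm is $O(e^{-\Gamma t})$ for $t\ge0$, and on the tangent bundle it is $O(e^{\Lambda|t|})$ for all $t$. The definition for maps is analogous. We use two classical results.

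**Persistence** [13,14]. A $k$-attracting manifold survives a $C^k$-small perturbation of the map or vector field. The new manifold is $C^k$-close to the old one, is $k$-attracting, and is the maximal invariant set in a fixed neighbourhood.

**Global centre manifold** [15]. Perturb a linear system with matrix $A$ by a term that is bounded in $C^k$ and has a sufficiently small Lipschitz constant. The solutions with bounded hyperbolic component then fill the graph of a $C^k$-bounded function over the centre subspace. The smallness threshold and the $C^k$ bound depend on $A$ only through the constants in the exponential estimates for $e^{tA}$ on its spectral subspaces. If $A$ has no unstable eigenvalues, every solution approaches a solution on the graph exponentially.

**Lemma 2.** *For each $k\ge1$ there is $R_*>0$, independent of $a_\nu$ and $c_\nu$, with the following property. Let $\mathcal N\subset\{|z|<R_*\}$ be a $k$-attracting manifold of (16) that is invariant under all $T_\theta$.*

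*For small $\varepsilon$, system (14) has a normally hyperbolic invariant manifold $\mathcal M_\varepsilon$ on which $b=b_0(z)+o(1)$ and $Y=o(1)$. After a change of $z$ that tends to the identity, $\mathcal M_\varepsilon$ is a graph over a manifold $\mathcal N_\varepsilon\to\mathcal N$, and*

$$
\partial z=\varepsilon^{-1}\mathcal Rz+\mu\big[\mathcal Z(z)+o(1)\big]. \tag{17}
$$

*All limits hold in $C^k$. The manifold $\mathcal M_\varepsilon$ is the maximal invariant set in a neighbourhood independent of $\varepsilon$, and it depends continuously on $\varepsilon$. It is exponentially attracting if $H$ is stable.*

*Proof.* **Averaging the equation for $b$.** Let $B_\nu(b,z)$ be the Fourier coefficients of $B(b,\Sigma(T_\theta z))$, and put

$$
v=b-b_0(z)-\varepsilon\sum_{\nu\ne0}\frac{B_\nu(b,z)}{i\Omega_\nu}.
$$

The series converges with all derivatives because $\Omega$ is Diophantine. Its derivative along $\mathcal R$ is $B-\bar B$, while the derivative of $b_0$ along $\mathcal R$ is zero. Therefore

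$$
\partial v=Hv+\mathcal E(v,z)+O(\sqrt\varepsilon),\qquad
\mathcal E=\bar B(b_0(z)+v,z)-Hv=O\big(|v|(|v|+|z|)\big).
$$

**Eliminating $v$ and $Y$.** Take $\operatorname{diag}(H,\varepsilon^{-1}A_Q,\varepsilon^{-1}\mathcal R)$ as the linear part. Its exponential estimates are uniform in $\varepsilon\le1$, since $A_Q$ is diagonal and stable and $\mathcal R$ generates isometries.

Cut off the remaining terms outside the region $|v|,|z|\le2R_*$, $|Y|\le1$. The term $\mathcal E$ then has Lipschitz constant $O(R_*)$ and does not involve $a_\nu$ or $c_\nu$. All other terms tend to zero in $C^{k+1}$. We fix $R_*$ so small that the centre manifold theorem applies for all small $\varepsilon$. It yields an invariant graph $(v,Y)=h_\varepsilon(z)$, bounded in $C^{k+1}$ uniformly in $\varepsilon$.

Variation of constants for bounded solutions gives

$$
\sup|h_\varepsilon|\le \mathrm{const}\cdot R_*\sup|h_\varepsilon|+O(\sqrt\varepsilon),
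$$

where the first constant is independent of $a_\nu$ and $c_\nu$. For small $R_*$ it follows that $h_\varepsilon\to0$ uniformly. By interpolation, $h_\varepsilon\to0$ in $C^k$. In particular, the cut-off has no effect on the graph over $|z|\le2R_*$.

**Averaging the equation for $z$.** On the graph, the last equation of (14) holds with $b=b_0(z)$ and a remainder $o(1)$ inside the bracket. Replace $z_\nu$ by

$$
z_\nu-\varepsilon\mu\,c_\nu\sum_{\nu'\ne\nu}\frac{\hat f_{\nu'}(z)}{i(\Omega_{\nu'}-\Omega_\nu)}.
$$

This removes every harmonic of (15) except $\hat f_\nu$ and gives (17).

**Persistence of $\mathcal N$.** Let $\phi$ be the time-one map of (16). In the frame rotating with $T_{\Omega s/\varepsilon}$ and in the time $\mu s$, system (17) is a nonautonomous perturbation of (16) that is uniformly $C^k$-small in $z$. The time-$1/\mu$ map of (17) is therefore $C^k$-close to $T_\theta\circ\phi$ for some $\theta=\theta(\varepsilon)$.

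Since $(T_\theta\circ\phi)^n=T_{n\theta}\circ\phi^n$, the manifold $\mathcal N$ is $k$-attracting for each map $T_\theta\circ\phi$. These maps form a compact family, so the persistence theorem applies uniformly and gives $\mathcal N_\varepsilon$. The flow of (17) commutes with its time-$1/\mu$ map, and hence preserves $\mathcal N_\varepsilon$ by local maximality.

Let $\mathcal M_\varepsilon$ be the part of the graph over $\mathcal N_\varepsilon$. The exponential rates along the graph are $O(\mu)$, while those transverse to it are bounded away from zero. Hence $\mathcal M_\varepsilon$ is normally hyperbolic, and it is attracting when $H$ is stable.

Every complete orbit in the region unaffected by the cut-off lies on the graph, so $\mathcal M_\varepsilon$ is maximal in a fixed neighbourhood. Persistence and this uniqueness give continuity in $\varepsilon$. ∎

## V. Amplitude equations with prescribed dynamics

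It remains to choose $\mathcal F$, $a_\nu$ and $c_\nu$. The choice rests on an exact identity. At fixed $z$, the function

$$
f\big(b_0(z),\Sigma(T_\theta z)\big)\,\frac{\partial}{\partial\theta_j}\Sigma(T_\theta z)
$$

is the $\theta_j$-derivative of a periodic function, so its mean is zero. Substituting (15), we obtain the Manley–Rowe relations

$$
\sum_{\nu\in\mathcal F}\nu_j\operatorname{Im}\big(\bar z_\nu\hat f_\nu(z)\big)=0,\qquad j=1,\dots,d. \tag{18}
$$

*Proof of parts 2–4 of the theorem.* Put $k=r+1$. We choose, in this order, a polynomial approximation of $F$ (which fixes $\mathcal F$ and $R_*$), the intensity scale $\delta$, a coupling constant $g$, and finally $\varepsilon$.

**Step 1: polynomial approximation.** Extend $F$ to a tubular neighbourhood of $M$ in $(0,\infty)^d$ by lifting it with the normal connection and adding a linear contraction along the normal fibres. If the contraction is strong enough, $M$ is $k$-attracting for the extension $F^{\rm ext}$.

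On a compact neighbourhood of $M$, approximate $(F^{\rm ext}(J)+J)/(J_1\cdots J_d)^{j_0}$ by a polynomial in the $C^k$ norm. This shows that $F^{\rm ext}$ is approximated as closely as we wish by a field

$$
-J+\sum_{\alpha}p_\alpha J^\alpha,\qquad p_\alpha\in\mathbb R^d, \tag{19}
$$

where $j_0\le\alpha_j\le j_1$ for all $j$ and some $j_1$. Define

$$
\mathcal B=\{\beta\in\mathbb Z^d:\ \beta_1>0,\ \ j_0\le|\beta_j|\le j_1\ \text{for all } j\},\qquad
\mathcal F=\{e_1,\dots,e_d\}\cup\mathcal B.
$$

The modes $z_j=z_{e_j}$ are the carriers, and the modes $z_\beta$ are their combination harmonics.

**Step 2: equations for the intensities.** For small $g>0$ and real numbers $q_\beta$ to be chosen, take (16) in the form

$$
z_j'=-\tfrac12g^2z_j+ig\hat f_{e_j}(z),\qquad
z_\beta'=-z_\beta+g\big(1-\tfrac i2q_\beta\big)\hat f_\beta(z). \tag{20}
$$

All $a_\nu$ are positive and all $c_\nu$ are nonzero, as required. The coupling of the carriers is purely imaginary. Consequently, by (18), the intensities $I_j=|z_j|^2$ satisfy exactly

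$$
I_j'=-g^2I_j-2g\operatorname{Im}(\bar z_j\hat f_{e_j})
=-g^2I_j+2g\sum_{\beta\in\mathcal B}\beta_j\operatorname{Im}(\bar z_\beta\hat f_\beta). \tag{21}
$$

Let $\varphi_\beta(I)$ be the value of $\hat f_\beta$ when $z_j=\sqrt{I_j}$ and all harmonics vanish. In this case $\Sigma(T_\theta z)=2\sum\sqrt{I_j}\cos\theta_j$ is even in each angle. Hence $\varphi_\beta$ is real and depends on $\beta$ only through $\alpha=(|\beta_1|,\dots,|\beta_d|)$.

On compact subsets of $\{I_j>0\}$, introduce coordinates by

$$
z_j=\sqrt{I_j}\,e^{i\theta_j},\qquad
z_\beta=g\,e^{i\beta\cdot\theta}\big[(1-\tfrac i2q_\beta)\varphi_\beta(I)+\zeta_\beta\big].
$$

Then $e^{-i\beta\cdot\theta}\hat f_\beta=\varphi_\beta+O(g)$, and (20), (21) become

$$
\zeta'=-\zeta+O(g),\qquad I'=g^2\big[W(I)+O(|\zeta|+g)\big],\qquad \theta'=O(g), \tag{22}
$$

$$
W(I)=-I+\sum_{\beta\in\mathcal B}q_\beta\,\varphi_\beta(I)^2\,\beta. \tag{23}
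$$

The right-hand sides are smooth in $(I,\zeta,g)$ and, by symmetry, independent of $\theta$. The free constants $q_\beta$ enter (23) linearly.

**Step 3: choice of $q_\beta$.** By equivariance, $\varphi_\beta$ is $I^{\alpha/2}$ times a convergent power series in $I$. The harmonic $\beta$ first occurs in the power $\Sigma^{|\alpha|}$, where $|\alpha|=\sum\alpha_j$, and its coefficient there is $(|\alpha|!/\alpha!)\,I^{\alpha/2}$. Since $b_0=O(|I|)$ is independent of $\theta$, it affects only higher terms. Thus

$$
\varphi_\beta(I)^2=t_\alpha^2\,I^\alpha\big(1+O(|I|)\big),\qquad
t_\alpha=\frac1{\alpha!}\,\frac{\partial^{|\alpha|}f_\ell}{\partial w^{|\alpha|}}(w_0,K_0),
$$

and $t_\alpha\ne0$ by (9).

For fixed $\alpha$, the vectors $\beta=(\alpha_1,\pm\alpha_2,\dots,\pm\alpha_d)$ span $\mathbb R^d$. We can therefore choose $q_\beta$ so that

$$
\sum_{\beta\in\mathcal B:\ |\beta_j|=\alpha_j}q_\beta\,\beta=\delta^{1-|\alpha|}\,t_\alpha^{-2}\,p_\alpha.
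$$

With $I=\delta J$, this gives

$$
\delta^{-1}W(\delta J)=-J+\sum_\alpha p_\alpha J^\alpha+O(\delta)
$$

in $C^k$ near $M$. Fix $\delta<\eta$ so small that this field is as close to $F^{\rm ext}$ as required, and so that the carriers lie in $|z|<R_*/2$.

**Step 4: the invariant manifold.** At $g=0$, the $(I,\zeta)$ subsystem of (22) has the attracting manifold of equilibria $\zeta=0$. By Fenichel's slow manifold theorem [16], each compact part of it persists as a locally invariant attracting graph, with $\zeta=O(g)$ in $C^k$. On this graph

$$
J'=g^2\big[\delta^{-1}W(\delta J)+O(g)\big].
$$

For small $g$, the persistence theorem gives a $k$-attracting manifold $M'$ that is $C^k$-close to $M$. Let $y$ be the normal projection of $J$ onto $M$. The flow on $M'$ is then $y'=g^2\tilde F(y)$ with $\|\tilde F-F\|_{C^r}<\eta$. We fix $g$ and write the phase equation on $M'$ as $\theta'=g^2\Theta(y)$.

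The right-hand sides do not depend on $\theta$, so adding the phases changes the tangential growth estimate by at most a factor linear in time. Therefore $\mathcal N=M'\times\mathbb T^d$ is a $k$-attracting, $T_\theta$-invariant manifold of (20). For small $g$ it lies in $|z|<R_*$.

Apply Lemma 2. The smooth functions $(y,\theta)$ of $z$ are coordinates on $\mathcal N$, and hence on $\mathcal N_\varepsilon$. The field $\mathcal R$ leaves $y$ fixed and advances $\theta$ with velocity $\Omega$. Thus (17) gives (10) with $\mu_\varepsilon=g^2\mu$, which proves part 2.

**Step 5: the wave profile.** On $\mathcal M_\varepsilon$ we have

$$
U-U_0=2\sum_j\sqrt{\delta J_j}\cos\theta_j+O(\delta)+O(g)+o(1).
$$

The difference $J-y$ can be made arbitrarily small. With the parameters chosen in the stated order, this gives (11).

For small $\delta$, the velocity $U$ stays away from $0$ and $\pm\sqrt\chi$. Hence $\omega=\int U\,ds$ runs over the whole real line, and $S$ is found by quadrature.

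The deviation $e$ of $U+P$ from its equilibrium value satisfies $\partial e=\xi e-\xi(U-U_0)$. It is bounded for all $s$ because $\mathcal M_\varepsilon$ is compact. Therefore $\sup|e|\le\sup|U-U_0|$, and $Z=UP$ stays close to $Z_0>0$. This proves part 3.

**Step 6: stability.** If $H$ is stable, $\mathcal M_\varepsilon$ is attracting by Lemma 2.

Near the origin, $\hat f_\nu=f_*z_\nu+O(|z|^2)$, where $f_*=(\partial f_\ell/\partial w)(w_0,K_0)$ is real. The eigenvalues of (20) at zero are therefore

$$
-\tfrac12g^2+igf_*,\qquad -1+g(1-\tfrac i2q_\beta)f_*,
$$

and their conjugates. They have negative real parts for small $g$.

Lemma 2, applied to $\mathcal N=\{0\}$, gives an exponentially attracting point that is the only invariant set in a fixed neighbourhood of the origin. This point must be (5), which proves part 4. ∎

## VI. Hidden periodic, quasiperiodic and hyperchaotic regimes

By an attractor we mean an asymptotically stable compact invariant set. It is *hidden* if its basin avoids a neighbourhood of every fixed point [12]. In part 4 of the theorem, the only fixed point on the relevant side of $U=0$ is stable, so each component of $\mathcal M_\varepsilon$ is hidden.

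**Corollary.** *Let the fixed point be stable for $L_0$, and let $n$ and $d$ be positive integers. Each of the following occurs for relaxation polynomials arbitrarily close to $L_0$:*

- *(a) $n$ coexisting hidden, exponentially stable limit cycles;*
- *(b) $n$ coexisting hidden attracting tori of dimension $d$;*
- *(c) a hidden attracting two-dimensional torus whose flow is topologically equivalent to an irrational winding;*
- *(d) a hidden attractor of positive topological entropy on which every ergodic measure has at least $n$ positive Lyapunov exponents.*

*In particular, under conditions (7), all of these occur with $\sigma=0$ and a Hurwitz relaxation polynomial.*

*Proof.* For (b), let $M$ consist of $n$ points of $(0,\infty)^d$. For $d=1$ the invariant circles are periodic orbits, since $\partial\theta>0$ in (10). This gives (a).

For (c), let $M$ be one point and $d=2$. By (10), the rotation number on $\mathcal M_\varepsilon$ tends to the irrational number $\Omega_1/\Omega_2$ as $\varepsilon\to0$. It is continuous in $\varepsilon$. If it were rational for all small $\varepsilon$, it would be a rational constant, contradicting this limit. So it is irrational for some arbitrarily small $\varepsilon$, and Denjoy's theorem [17] applies because the return map is $C^2$.

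For (d), let $F$ be the suspension of the product of $n$ hyperbolic automorphisms of $\mathbb T^2$. This is an Anosov flow with an $n$-dimensional unstable bundle, and so is $\tilde F$ for small $\eta$ [17].

The system $y'=\tilde F(y)$, $\theta'=\Theta(y)$ is an extension of this flow by translations. Its time-$t$ map, for large $t$, is partially hyperbolic, with strictly invariant cone fields that do not depend on $\theta$. The time-$t/\mu_\varepsilon$ map of (10) is $C^1$-close to this map followed by a translation in $\theta$. It preserves the same cones and so has a uniformly expanded $n$-dimensional bundle.

This gives $n$ positive Lyapunov exponents. The topological entropy of a partially hyperbolic diffeomorphism is at least the growth rate of unstable volumes [18], and is therefore positive. ∎

The higher derivatives are necessary in the regime (7). For $\sigma=0$ and $N=1$ the wave system is planar. For $L=1+\tau\lambda+h\lambda^2$, its divergence in the variables $(U,\partial U,P)$ is

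$$
-\frac\tau h+\frac{\chi\xi}{\chi-U^2}.
$$

If $\tau,h>0$ and $\xi<0$, this is negative throughout each slab $0<\pm U<\sqrt\chi$. An invariant two-dimensional torus there would bound an invariant region whose volume decreases, which is impossible. This agrees with the absence of tori from the list of relaxing regimes in Ref. 1. The corollary shows that the restriction disappears at higher order.

## VII. DES with physical nonlinearity and higher derivatives

The last model of Ref. 1 has a power-law equilibrium pressure and the force $\gamma\rho^m$ in (1). When its thermal expansion parameter is zero, its DES is the case $L=1+\tau\lambda-h\lambda^2$ of

$$
L\Big(\frac d{dt}\Big)\Big(p+\frac\chi\rho\Big)=\frac\chi\rho+\kappa\rho^n+\sigma\Big\{p_{xx}+\frac{p_x\rho_x}\rho-\frac\chi{\rho^2}\Big(\rho_{xx}-\frac{\rho_x^2}\rho\Big)\Big\}. \tag{24}
$$

Following that paper, we consider accelerating waves

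$$
\rho=\frac1{V(\omega)},\qquad p=P(\omega),\qquad u=2\xi t+U(\omega),\qquad \omega=x-\xi t^2.
$$

The continuity equation gives $U=CV$ with constant $C$. Assume $n>0$, $m\ne1$, $\xi\gamma>0$ and $0\ne C^2\ne\chi$. Put

$$
w=P+\chi V,\qquad K=P+C^2V,\qquad\text{so that}\qquad V=\frac{w-K}{\chi-C^2}.
$$

With $\partial=U\,d/d\omega$, the expression in braces in (24) equals $C^{-2}\partial(V^{-2}\partial w)$. The momentum equation and (24) then take the form (8), with

$$
G=C(\gamma V^{1-m}-2\xi),\quad f_0=\chi V+\kappa V^{-n},\quad f_1=\frac{\sigma G}{C^2V^2},\quad f_2=-\frac{\sigma(\chi-C^2)}{C^2V}.
$$

The only fixed point with $V>0$ is given by $V_0^{1-m}=2\xi/\gamma$ and $P_0=\kappa V_0^{-n}$. Its characteristic polynomial has the form (6) with $\lambda_*=(\partial G/\partial K)(w_0,K_0)$. Condition (9) holds with $j_0=2$.

Apart from the positivity argument in Step 5, the proof used only (6), (8) and (9). Positivity is immediate here, since both $w$ and $K$ stay near their equilibrium values. The theorem and statements (a)–(d) of the corollary therefore hold for the accelerating waves of (24), with $w-w_0$ in place of $U-U_0$ in (11).

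## VIII. Conclusions

Arbitrarily close to any model of the hierarchy with a hyperbolic fixed point, there are models whose wave envelopes reproduce a prescribed flow to any accuracy. Near a stable fixed point the new regimes are hidden attractors. The invariant manifolds are normally hyperbolic, so they persist on open sets of parameters. Spatial nonlocality is not needed for quasiperiodic or hyperchaotic waves, and the relaxation law can be kept stable.

The result has limits. The order of the DES depends on the prescribed flow, and the carriers become short as the added coefficients become small. The coefficients are constructed mathematically and are not derived from a particular microstructure. Attraction refers to the wave system, and stability with respect to general perturbations of the partial differential equations is not asserted. Solitary waves and the particular attractors computed in Ref. 1 are not treated here.
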